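\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\rd{\mathrm{d}}
\def\ri{\mathrm{i}}
\def\rz{\mathbb{R}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}
\def\gh{\mathfrak{h}}
\def\tL{\widetilde L}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Recoil of Heavy Atoms]{The Ground State Energy of Heavy Atoms
  with a Moving Nucleus: Recoil and Kramers' Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that a nucleus of mass $M$ raises the ground state energy of
  a neutral atom of charge $Z$ above its clamped value by
  $(\frac{2}{\sqrt3\pi}+o(1))Z^2M^{-1}\log\min\{M,Z\}$ when $M$ and $Z$
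  are large. The main step is a derivation of Kramers' absorption law
  from the many-electron Schr\"odinger equation.
\end{abstract}
\maketitle

\section{Introduction}
The energy of a heavy atom is among the best understood quantities of
many-body quantum mechanics, provided the nucleus is clamped. Lieb and
Simon \cite{LS} identified its leading order $Z^{7/3}$ with the
Thomas-Fermi energy. Scott's correction $Z^2/2$ was established by Hughes
\cite{H} and by Siedentop and Weikard \cite{SW}, and the terms of order
$Z^{5/3}$ predicted by Dirac and Schwinger by Fefferman and Seco
\cite{FS}. Iantchenko, Lieb, and Siedentop \cite{ILS} found the density
on the innermost scale. Frank, Merz, and Siedentop \cite{FMS} review
these results and their extensions.

Real nuclei move. Hughes and Eckart \cite{HE} observed in 1930 that this
has two effects once the center of mass is removed (see also
\cite{BS}). The electron mass is replaced by the reduced mass, which gives
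the \emph{normal mass shift}. Moreover, the mass polarization
$M^{-1}\sum_{i<j}p_i\cdot p_j$ appears, which gives the \emph{specific
mass shift}. The first effect is a matter of scaling and is of order
$Z^{7/3}/M$. The second one couples all pairs of electrons regardless of
their distance, and is the difficult part of isotope shift calculations.

Little seems to be known about the sum of the two for large $Z$. The
Schwarz inequality bounds it by a constant times $Z^{10/3}/M$. Since $M$
is roughly proportional to $Z$ in nature, this does not even secure the
Thomas-Fermi term. Two classical sum rules and Siedentop's bound \cite{Si}
on the density at the nucleus improve this to $Z^{5/2}/M$. We know of no
better estimate. In particular it has been undecided whether the reduced
mass gives the right order of magnitude. The expansions quoted above do
not help, since for $M\sim Z$ the effect is far smaller than their error
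terms.

The question is tied to an older one. The total mass shift is governed by
the first moment of the dipole oscillator strength. In 1923 Kramers
\cite{K} derived the absorption of X-rays from the radiation of classical
electrons on nearly parabolic orbits. Summed over the shells of an atom,
his formula gives an oscillator strength density proportional to
$Z^2/\omega^2$. The photoabsorption of heavy atoms has also been computed
in Bloch's hydrodynamic model (Ball, Wheeler, and Firemen \cite{BWF}).
These arguments replace the atom by independent electrons or by a fluid.

In this paper we prove Kramers' law for the interacting atom and use it
to find the leading term of the mass shift, for all large masses and for
positive ions as well. It turns out that the specific mass shift cancels
the normal one to leading order.

\section{Definitions \& main results}
We use atomic units and write $p=-\ri\nabla$ and
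$\langle x\rangle=(1+|x|^2)^{1/2}$. The number $N$ of electrons, the
nuclear charge $Z$, and the nuclear mass $M$ satisfy
$$1\le N\le Z,\qquad 1\le M\le\infty,\qquad\text{and we set}\quad
m:=\min\{M,N\}.$$
In coordinates relative to the nucleus the Hamiltonian is
$$
H_M:=\sum_{i=1}^N\Big(\frac{p_i^2}2-\frac Z{|x_i|}\Big)
+\sum_{i<j}\frac1{|x_i-x_j|}+\frac{P^2}{2M},\qquad P:=\sum_{i=1}^Np_i,
$$
acting in $\bigwedge^NL^2(\rz^3:\mathbb C^2)$ with domain $H^2$. The
bottom $E(M)=E(N,Z,M)$ of its spectrum is also the bottom of the spectrum
before the center of mass is removed. By Zhislin's theorem \cite{Zh} it is
a discrete eigenvalue, and $E(N,Z,M)\le E(N-1,Z,M)$. (The usual proof
applies to finite $M$, since the cross terms in $P^2$ between a distant
electron in a real orbital and the others have zero expectation.) The
\emph{recoil energy} is
$$\cR=\cR(M):=E(M)-E(\infty)\ge0 .$$
Throughout, $\psi=\psi_M$ is an arbitrary normalized ground state,
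$L:=H_M-E(M)$, and
$$\nu(I):=\sum_{\alpha=1}^3\|\one_I(L)P_\alpha\psi\|^2 .$$
For $M=\infty$ the dipole oscillator strength distribution is
$\frac23\omega^{-1}\rd\nu(\omega)$.

\begin{theorem}[Recoil energy]\label{t:recoil}
  There is a universal $C$ such that $\cR\le CZ^2M^{-1}\log(1+m)$ for all
  $M<\infty$. Moreover, uniformly in all other parameters,
  $$\cR=\Big(\frac2{\sqrt3\,\pi}+o(1)\Big)\frac{Z^2}M\log m
  \qquad\text{as }m\to\infty.$$
\end{theorem}

\begin{theorem}[Momentum of the nucleus]\label{t:mom}
  Uniformly in all other parameters, including $M=\infty$, and in the
  choice of the ground state,
  $$\|P\psi\|^2=\Big(\frac4{\sqrt3\,\pi}+o(1)\Big)Z^2\log m
  \qquad\text{as }m\to\infty.$$
\end{theorem}

\begin{theorem}[Kramers' law]\label{t:kramers}
  Fix $\delta>0$ and $0<a<b<\infty$. Along every sequence of
  $N,Z,M,\psi,\omega$ with $Z^2/\omega\to\infty$ and
  $Z^2/\omega\le m^{1-\delta}$,
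  $$Z^{-2}\nu([a\omega,b\omega])\to\frac4{\sqrt3\,\pi}\log\frac ba .$$
\end{theorem}

Fefferman and Seco \cite{FS} proved
$E(Z,Z,\infty)=e_{\rm TF}Z^{7/3}+\frac12Z^2+e_{\rm DS}Z^{5/3}+o(Z^{5/3})$.

\begin{corollary}\label{c}
  Let $N=Z\to\infty$ and $M=M(Z)\ge1$. The Thomas-Fermi term always holds
  for $E(Z,Z,M)$. The two-term expansion holds with error $o(Z^2)$ if and
  only if $M\to\infty$. The three-term expansion holds with error
  $o(Z^{5/3})$ if and only if $M/(Z^{1/3}\log Z)\to\infty$.
\end{corollary}

We comment on these statements.

(1) Actual nuclei have $M>Z$, so that $m=N$. The recoil energy of a
neutral atom is then smaller than the normal mass shift by a factor of
order $Z^{-1/3}\log Z$. For $M=\infty$, Theorem \ref{t:mom} and the virial
theorem give
$$\sum_{i<j}(\psi,p_i\cdot p_j\psi)=E(\infty)
+\Big(\frac2{\sqrt3\,\pi}+o(1)\Big)Z^2\log N .$$

(2) For a neutral atom with clamped nucleus, Theorem \ref{t:kramers} says
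that the oscillator strength density, averaged over intervals
$[a\omega,b\omega]$, is asymptotically
$\frac8{3\sqrt3\pi}Z^2\omega^{-2}$ for $Z^{1+\delta}\le\omega\ll Z^2$.

(3) For bounded $M$ we determine only the order $Z^2$ of $\cR$, not its
coefficient. We also give no rate for the terms $o(1)$.

(4) The proof has three parts. First, the Feynman-Hellmann formula reduces
$\cR$ to $\nu$, and localized sum rules show that each octave between
$Z^2/m$ and $Z^2$ carries a mass $O(Z^2)$. Sum rules of this kind are
standard in physics (see \cite{P,BLM}). Second, we obtain the one-particle
density matrix from a comparison of energies, in the tradition of
\cite{LS,ILS} and of Bach \cite{B} and Graf and Solovej \cite{GS}. This
does not determine fluctuations such as $\|P\psi\|$. The third part, which
is the main one, shows that $L$ acts on one-particle excitations of $\psi$
like the generator of the Kepler flow. The commutator with the interaction
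is too large to be bounded term by term. We bound it instead in the norm
$\|L^{1/2}\cdot\|$, which is given by a double commutator and is therefore
almost local.

\section{Applying sum rules: the order of magnitude}
We write $\lesssim$ for inequalities up to a constant which is independent
of $N,Z,M,\psi$ and of the scale $K$ introduced below. If $M=\infty$, all
terms that stem from $P^2/2M$ are to be omitted.

\begin{proposition}\label{p:upper}
  We have $M\cR\lesssim Z^2\log(1+m)$ for $M<\infty$. If $m\ge3$ and
  $\omega_*:=Z^2\sqrt{\log m}/m$, then
  $$\nu([0,\omega_*])\lesssim Z^2\sqrt{\log m},\quad
  \nu([Z^2,\infty))\lesssim Z^2,\quad
  \nu([\omega,2\omega])\lesssim Z^2\ \text{ for }\omega_*\le\omega\le Z^2.$$
\end{proposition}

We begin with three elementary facts. The energy is a concave
nondecreasing function of $1/M$, with derivative $\frac12\|P\psi_M\|^2$
wherever it is differentiable. Thus
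\begin{equation}\label{fh}
  M\cR(M)=\frac12\int_0^1\|P\psi_{M/t}\|^2\,\rd t\le\frac12\|P\psi_\infty\|^2.
\end{equation}
Next, $H_\infty\ge E(\infty)$, $E(M)\le0$, and the filling of hydrogenic
levels give
\begin{equation}\label{form}
  P^2\le2M(L+\cR),\qquad \sum\nolimits_ip_i^2\lesssim L+Z^2N^{1/3}.
\end{equation}
Finally, $p_1^2/4+P^2/(2M)\ge(P-p_1)^2/(2(M+2))$, and by concavity
$$E(N-1,Z,M+2)\ge E(N,Z,M+2)\ge E(N,Z,M)-2\cR/M.$$
Let $V_i$ be the repulsion between electron $i$ and all the others. On
functions which are antisymmetric in the variables $2,\dots,N$ we get
\begin{equation}\label{one}
  L\ge p_1^2/4-Z/|x_1|+V_1-2\cR/M .
\end{equation}
For $M=\infty$ this idea goes back to M. and T. Hoffmann-Ostenhof
\cite{HO}.

For $1\le K\le m^{1/3}$ we often use \emph{$K$-units}, in which the unit
of length is $K/Z$ and the unit of energy is $Z^2/K^2$. In these units
$$H_M=H^0+g\sum_{i<j}\frac1{|x_i-x_j|}+\frac{P^2}{2M},\quad
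H^0:=\sum_i\Big(\frac{p_i^2}2-\frac K{|x_i|}\Big),\quad g:=\frac KZ .$$
The $K$-th Bohr shell has radius of order $K$ and momenta of order one.
Its frequency $\omega_K:=Z^2/K^3$ becomes $1/K$, and the energy $Z^2$
becomes $K^2$. We let $\cL$ be the range of $\one(L\le2)$ in these units.

\subsection{Local moments}
\begin{lemma}\label{l:mom}
  In atomic units $\cR\lesssim Z^2$. In $K$-units the following holds. Let
  $0<\sigma\le1$ be smooth with $|\nabla\sigma|\le4\sigma$, let
  $I\ge\max\{1,\int\sigma(1+K/|x|)^{5/2}\}$, and let
  $n:=\sum_i\sigma(x_i)$. Then for $k\in\mathbb N_0$ and normalized
  $\varphi\in\cL$
  \begin{equation}\label{mom}
    \sum_i\int(I+n)^k\sigma(x_i)\big(|\nabla_i\varphi|^2
    +(1+V_i)|\varphi|^2\big)\le C_kI^{k+1}.
  \end{equation}
\end{lemma}
We will use the weight $\langle x/K\rangle^{-4}$, for which
$I\lesssim K^3$, and the weights $\langle x-y\rangle^{-4}$ with
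$|y|\gtrsim K$, for which $I\lesssim1$.

\begin{proof}
  Assume first that $\cR/M\lesssim1$ in $K$-units. Put
  $Y=(I+n)^{k/2}$, $\Psi=Y\varphi$, and $\chi_i=\sigma(x_i)^{1/2}$. Since
  $\sum_j|\nabla_j(\chi_iY)|\le(2+2k)\chi_iY$ and $M\ge1$, the IMS formula
  gives
  $$\sum_i(\chi_i\Psi,L\chi_i\Psi)\le\re(nY^2\varphi,L\varphi)
  +C_k\int n|\Psi|^2 .$$
  We bound the left side from below by \eqref{one}. Then we apply Lemma
  \ref{l:lt} to the one-particle density matrix of $\Psi/\|\Psi\|$ and
  obtain
  $$\sum_i\int\sigma(x_i)\big(\tfrac1{16}|\nabla_i\Psi|^2
  +(3+V_i)|\Psi|^2\big)\le\re(nY^2\varphi,L\varphi)+C_kI\|Y\varphi\|^2.$$
  Let $S$ be the supremum of $\|n^{1/2}Y\varphi\|^2$ over the unit ball of
  $\cL$. It is finite since $n\le N$. As $\cL$ is invariant under $L$, the
  first term on the right is at most $2S$. Hence
  $S\le C_kI\sup\|Y\varphi\|^2$. Induction on $k$ gives
  $\sup\|Y\varphi\|^2\le C_kI^k$, and \eqref{mom} follows because
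  $|\nabla_iY|\le2kY$.

  The assumption is trivial for $M=\infty$. Now take $K=1$ and do not
  remove the center of mass. Use as a trial state the product of
  $\psi_\infty$ with a fixed radial nuclear wave function supported in the
  unit ball. By Newton's theorem
  $\cR\le C/M+\int_{|x|<1}\rho_{\psi_\infty}/|x|$. This is bounded by
  \eqref{mom} for $M=\infty$ and Lemma \ref{l:lt}. Thus $\cR\lesssim Z^2$
  in atomic units. In $K$-units this gives
  $\cR/M\lesssim K^2/M\le1$, as assumed.
\end{proof}

\subsection{Localized currents}
Fix a real radial $\chi\in C_c^\infty(\{|x|<2\})$ which equals one on the
unit ball. In $K$-units put $f_\alpha(x)=x_\alpha\chi(x/K)$ and
$$F^K_\alpha:=\sum_if_\alpha(x_i),\quad
J^K_\alpha:=\tfrac12\sum_i\{\nabla f_\alpha(x_i),p_i\},\quad
\bar J^K_\alpha:=P_\alpha-J^K_\alpha,$$
where $\{v,p\}=v\cdot p+p\cdot v$.

\begin{lemma}\label{l:sum}
  Let $1\le K^3\le m$. In atomic units
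  \begin{gather}
    \|L^{1/2}F_\alpha^K\psi\|^2\lesssim K^3,\qquad
    \|J_\alpha^K\psi\|^2\lesssim Z^2K^4,\label{s1}\\
    \|(L+\cR+\omega_K)^{-1/2}(J_\alpha^K\psi-\ri LF_\alpha^K\psi)\|^2
    \lesssim K^6/M,\label{s2}\\
    \sum\nolimits_\alpha\|L^{1/2}\bar J_\alpha^K\psi\|^2
    \lesssim Z^2\omega_K.\label{s3}
  \end{gather}
\end{lemma}
\begin{proof}
  We work in $K$-units, drop the index $K$, and use \eqref{mom} with the
  weight $\langle x/K\rangle^{-4}$. Let $v:=\sum_i\nabla f_\alpha(x_i)$.
  Then
  $$2\|L^{1/2}F_\alpha\psi\|^2=\int\rho_\psi|\nabla f_\alpha|^2
  +\|v\psi\|^2/M\lesssim K^3+K^6/M\lesssim K^3.$$
  The Schwarz inequality gives $\|J_\alpha\psi\|\lesssim K^3$. This proves
  \eqref{s1}. Next,
  $$\ri LF_\alpha\psi-J_\alpha\psi=\frac1MP\cdot v\psi
  +\frac\ri{2M}\sum_i(\Delta f_\alpha)(x_i)\psi .$$
  We have $\|v\psi\|\lesssim K^3$, and the last sum has norm $O(K^2)$.
  Thus \eqref{s2} follows from \eqref{form}.

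  The operator $\bar J_\alpha$ generates the unitary group $U_t$ induced
  by the flow of $u_\alpha:=e_\alpha-\nabla f_\alpha$. This field vanishes
  for $|x|<K$ and equals $e_\alpha$ for $|x|>2K$. Since $\psi\in H^2$, the
  map $t\mapsto U_t\psi$ is differentiable in $H^1$. Hence
  $2\|L^{1/2}\bar J_\alpha\psi\|^2$ is the second derivative of
  $(U_t\psi,H_MU_t\psi)$ at $t=0$. We must show that its sum over $\alpha$
  is $O(K)$.

  Each component of $U_t^*p_iU_t$ has the form $\frac12\{b_t(x_i),p_i\}$.
  For $k=1,2$ and small $t$, the field $\partial_t^kb_t$ is supported in
  $|x|\le3K$ and is $O(K^{-k})$ together with its gradient. So the kinetic
  energy contributes $O(K^{-2}K^3)$. Likewise
  $\|\partial_t^k(U_t^*PU_t)\psi\|\lesssim K^{3-k}$. Since
  $\|P\psi\|^2\le2M\cR\lesssim MK^2$, the term $P^2/2M$ contributes
  $O(K^4/M+K^2/\sqrt M)=O(K)$.

  The attraction contributes the expectation of
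  $-\sum_\alpha(u_\alpha\cdot\nabla)^2(K/|x|)$. This function vanishes for
  $|x|<K$, vanishes for $|x|>2K$ by harmonicity, and is $O(K^{-2})$ in
  between. Finally,
  $(u_\alpha(x)\cdot\nabla_x+u_\alpha(y)\cdot\nabla_y)^2|x-y|^{-1}$ is
  $O(K^{-2}|x-y|^{-1})$ and vanishes if $|x|,|y|>2K$. By \eqref{mom} both
  potentials contribute $O(K)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:upper}]
  By \eqref{s1} and \eqref{s2}, for $\lambda>0$,
  \begin{equation}\label{inner}
    \|\one(L\le\lambda)J^K_\alpha\psi\|^2\lesssim
    \lambda K^3+(\lambda+\cR+\omega_K)K^6/M .
  \end{equation}
  Together with \eqref{s3} this gives
  \begin{equation}\label{octave}
    \nu([\omega_K,2\omega_K])\lesssim Z^2+(K^3/M)^2M\cR,
    \qquad1\le K^3\le m.
  \end{equation}
  The case $K=1$ of \eqref{s1} and \eqref{s3} gives
  $\nu([Z^2,\infty))\lesssim Z^2$. Since $\psi$ decays exponentially, we
  may use $\ri L\sum_ix_{i,\alpha}\psi=(1+N/M)P_\alpha\psi$. It shows
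  $\nu(\{0\})=0$ and yields the Thomas-Reiche-Kuhn sum rule
  $$\int\frac{\rd\nu(\omega)}\omega=\frac{3N}{2(1+N/M)},
  \qquad\text{whence}\qquad\nu([0,\lambda])\le\tfrac32m\lambda .$$

  Let $0<\theta<1$. We sum \eqref{octave} over $K^3=2^j\le\theta m$ and
  use the last bound with $\lambda=2Z^2/(\theta m)$. This gives
  $$\|P\psi\|^2\lesssim Z^2\log(1+m)+Z^2/\theta+\theta^2M\cR .$$
  For fixed $N$ and $Z$ let $A:=\sup_{M<\infty}M\cR/(Z^2\log(1+m))$, which
  is finite by \eqref{fh}. We have
  $\int_0^1\log(1+\min\{M/t,N\})\rd t\le3\log(1+m)$. So \eqref{fh} implies
  $A\lesssim1/\theta+\theta^2A$, and a small fixed $\theta$ gives
  $A\lesssim1$. Inserting this into \eqref{octave} finishes the proof.
\end{proof}

\section{Controlling the interaction}\label{s:int}
In this section we use $K$-units and consider a sequence with
$K\to\infty$ and $K^3\le m^{1-\delta}$. Then
\begin{equation}\label{eta}
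  \eta:=K^3/m\le K^{-3\delta},\quad g\le K/N\le\eta/K^2,\quad
  1/M\le\eta/K^3,\quad K\cR\to0,
\end{equation}
the last by Proposition \ref{p:upper}. We write $X\preceq Y$ if
$X\lesssim_\epsilon K^\epsilon Y$ for every $\epsilon>0$. In particular
$X\preceq\eta^{1/2}$ implies $X\to0$.

Let $\cS$ be the set of symbols
$a(x,p)=\int\hat a(x,\xi)e^{\ri\xi\cdot p}\rd\xi$ with
$\hat a\in C_c^\infty((\rz^3\setminus\{0\})\times\rz^3)$. Let
$\cS_1:=\cS+C_c^\infty(\rz^3\setminus\{0\})$, where the second summand
consists of functions of $x$ alone. We denote by $\Op(a)$ the Weyl
quantization of $a(x/K,p)$. For $a\in\cS$ it is
\begin{equation}\label{op}
  (\Op(a)\phi)(x)=\int\hat a\big(\tfrac{x+\xi/2}K,\xi\big)
  \phi(x+\xi)\,\rd\xi .
\end{equation}
We set
$$A(a):=\sum_i\Op(a)_i,\qquad u(a):=K^{-1}A(a)\psi,\qquad\tL:=KL .$$
The corresponding classical objects are
$$\gh:=\frac{p^2}2-\frac1{|x|},\qquad
Da:=p\cdot\nabla_xa-\frac x{|x|^3}\cdot\nabla_pa,\qquad
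\rd\Sigma:=\frac2{(2\pi)^3}\delta(\gh)\,\rd x\,\rd p .$$
The norm and scalar product of $L^2(\rd\Sigma)$ carry the index $\Sigma$.

\begin{proposition}\label{p:dyn}
  (i) For real $a,b\in\cS_1$ we have
  $\re(u(a),\tL u(b))\to\frac12(Da,Db)_\Sigma$.

  (ii) For real $a\in\cS$ and $\Lambda>0$ we have
  $\|\one(\tL\le\Lambda)\tL^{1/2}(\ri\tL u(a)-u(Da))\|\to0$.
\end{proposition}

Fix $R>1$ such that all the $\hat a$ in question are supported in
$1/R<|x|<R$, $|\xi|<R$. Constants may now depend on $R$ and on the
symbols. We call $f$ \emph{admissible} if it ranges over a bounded subset
of $C_c^\infty(\{1/R<|x|<R\})$, and write $f_K:=f(\cdot/K)$. Let
$k_0:=2\sqrt{R+1}$. Choose a smooth radial $0\le\vartheta\le1$ which equals
one for $|p|\le k_0$ and zero for $|p|\ge2k_0$, and put
$Q:=1-\vartheta(p)$.

\subsection{The Fermi sea}
\begin{lemma}\label{l:sea}
  (a) For admissible $f$ and normalized $\varphi\in\cL$,
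  $\sum_i\|Q_if_K(x_i)\varphi\|^2\lesssim K$.

  (b) For $a\in\cS_1$,
  $K^{-3}(\psi,A(a)\psi)\to2(2\pi)^{-3}\int_{\gh<0}a\,\rd x\,\rd p$.
\end{lemma}
\begin{proof}
  We start in atomic units and consider the reduced Hartree-Fock
  functional
  $$\cE(\gamma):=\tr\Big(\frac{p^2}2-\frac Z{|x|}\Big)\gamma
  +\frac12\iint\frac{\rho_\gamma(x)\rho_\gamma(y)}{|x-y|}\,\rd x\,\rd y,
  \qquad0\le\gamma\le1,\ \tr\gamma=N.$$
  For $N\le Z$ it has a minimizer $\gamma_0$ with radial density $\rho_0$,
  and there is a $\mu\ge0$ such that
  $\one(h<0)\le\gamma_0\le\one(h\le0)$, where $h:=p^2/2-Z/|x|+W$ and
  $W:=\rho_0*|\cdot|^{-1}+\mu$ (Solovej \cite{So}). Since
  $\cE(\gamma_0)\le0$, the kinetic energy of $\gamma_0$ is
  $O(Z^2N^{1/3})$. The Lieb-Thirring and H\"older inequalities give
  $\rho_0*|\cdot|^{-1}\lesssim ZN^{1/3}$. Counting the hydrogenic levels
  below $-\mu$ gives $\mu\lesssim Z^2N^{-2/3}$.

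  Let $\gamma$ be the one-particle density matrix of $\varphi$. Lieb's
  variational principle \cite{L} gives $E(\infty)\le\cE(\gamma_0)$. The
  Lieb-Oxford inequality \cite{LO} gives
  $(\varphi,H_\infty\varphi)\ge\cE(\gamma)-1.68\int\rho_\gamma^{4/3}$, and
  this integral is $O(ZN^{2/3})$ by \eqref{form} and the Lieb-Thirring
  inequality. The Coulomb kernel is positive definite, so
  $$\tr h_+\gamma+\tr h_-(1-\gamma)\le\cE(\gamma)-\cE(\gamma_0)
  \le(\varphi,L\varphi)+\cR+CZN^{2/3}.$$
  In $K$-units, using Newton's theorem for the last bound, we have found
  \begin{equation}\label{sea}
    \tr h_+\gamma+\tr h_-(1-\gamma)\lesssim K,\qquad
    0\le W\lesssim\eta^{2/3},\qquad|\nabla W|\le K/|x|^2.
  \end{equation}

  (a) Let $\Xi:=Qf_K$ and $\Pi:=\one(h\le1)$. By \eqref{sea},
  $\tr\Xi^*\Xi\gamma\le2\|\Xi\Pi\|_2^2+CK$, where $\|\cdot\|_2$ is the
  Hilbert-Schmidt norm. The density $\rho_\Pi$ is bounded, since the
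  potential is of Kato class. For $\sigma=\langle x/K\rangle^{-4}$ the IMS
  formula gives $\tr\Pi\sqrt\sigma h\sqrt\sigma\le C\int\sigma\rho_\Pi$.
  Lemma \ref{l:lt} therefore implies
  \begin{equation}\label{hs}
    \|\sqrt\sigma\,\Pi\|_2^2+\|\sqrt\sigma\,p\,\Pi\|_2^2\lesssim K^3 .
  \end{equation}
  The kernel of $\vartheta(p)$ decays rapidly. So the region
  $|x|<K/(2R)$ contributes $O(K^{-\infty})$ to the Hilbert-Schmidt norms
  below, the Coulomb singularity being locally square integrable. Outside
  this region $K/|x|\le2R$, and $W-K/|x|$ has Lipschitz constant $O(1/K)$.
  Thus $\|[h,\Xi]\Pi\|_2\lesssim K^{1/2}$ by \eqref{hs}. We have
  $p^2/2\ge2R+2$ on the range of $Q$, and $(h-1)\Pi\le0$. Hence
  $$\|\Xi\Pi\|_2^2-O(K^{-\infty})\le\tr\Pi\Xi^*(h-1)\Xi\Pi
  \le\re\tr\Pi\Xi^*[h,\Xi]\Pi\lesssim K^{1/2}\|\Xi\Pi\|_2 .$$
  This proves (a).

  (b) Take $\varphi=\psi$ and the coherent states
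  $e_{y,k}(x):=K^{-3/4}\phi(K^{-1/2}(x-Ky))e^{\ri k\cdot x}$ with a real
  normalized $\phi\in C_c^\infty$. They resolve the identity with respect
  to $K^3(2\pi)^{-3}\rd y\,\rd k$. Let $w(y,k)\in[0,2]$ be the sum of
  $(e_{y,k},\gamma e_{y,k})$ over the spin. The Weyl and the coherent
  state quantization of $a$ differ by an operator of norm $o(1)$ which is
  localized in a ball of radius $O(K)$. By Lemma \ref{l:mom},
  $$K^{-3}(\psi,A(a)\psi)=(2\pi)^{-3}\int aw+o(1),\qquad
  \int_{|y|\le R}k^2w\lesssim1 .$$
  By \eqref{sea}, $\|(h-\gh(y,k))e_{y,k}\|\to0$ locally uniformly for
  $y\ne0$. Moreover, $\tr\one(h>\epsilon)\gamma$ and
  $\tr\one(h<-\epsilon)(1-\gamma)$ are $O(K/\epsilon)=o(K^3)$. Therefore
  $w\to2\cdot\one(\gh<0)$ locally in measure, and (b) follows.
\end{proof}

\subsection{Decomposing the Coulomb potential}
For $1\le s\le K$ let
$$\kappa_s(z):=s^{-3}\langle z/s\rangle^{-4}+1/N .$$
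Put $w^{(s)}:=\vartheta(sp/5)|x|^{-1}$, and let $S$ be the largest power of
two not exceeding $K$. With $w_<:=|x|^{-1}-w^{(1)}$,
$w_s:=w^{(s)}-w^{(2s)}$ for $s<S$, and $w_S:=w^{(S)}$ we have
$$|x|^{-1}=w_<+\sum_{s=1,2,4,\dots,S}w_s .$$
The Fourier transform of $w_<$ is supported in $|k|\ge5k_0$, and
$|w_<(x)|\lesssim|x|^{-1}\langle x\rangle^{-4}$. We claim that
\begin{equation}\label{ws}
  g|\nabla^kw_s|\lesssim_k\eta^{1/2}K^{-2}s^{2-k}\kappa_s,\qquad k\ge1.
\end{equation}
For $s<S$ this follows from \eqref{eta}, since $w_s=s^{-1}w_1(\cdot/s)$
with a Schwartz function $w_1$. For $s=S$ use
$|\nabla^kw_S(z)|\lesssim K^{-1-k}\langle z/K\rangle^{-2}
\lesssim K^{2-k}(N/K^3)^{1/2}\kappa_K(z)$ and $g\le K/N$.

Let $\Omega:=\{K/R\le|x|\le RK\}$ and $\one_j:=\one_\Omega(x_j)$. Define
$$n_y:=\sum_l\langle x_l-y\rangle^{-4},\qquad
\Theta:=1+K^{-3}\sum_l\langle x_l/K\rangle^{-4}+\max_yn_y,$$
where $y$ runs over the $O(K^3)$ points of $\mathbb Z^3$ with
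$K/(4R)\le|y|\le4RK$. Lemma \ref{l:mom} gives
$(\varphi,\Theta^k\varphi)\lesssim_kK^3$ for all $k$ and all normalized
$\varphi\in\cL$. By H\"older's inequality,
\begin{equation}\label{theta}
  (\varphi,\Theta^k\varphi)\preceq1\qquad\text{for every }k.
\end{equation}
With $\tilde\sigma(y):=\langle y/K\rangle^{-4}+K^3/N\le2$ we have
\begin{equation}\label{rows}
  \sum_l\kappa_s(x-x_l)\lesssim\Theta\quad(x\in\Omega),\qquad
  \sum_j\one_j\kappa_s(x_j-y)\lesssim\Theta\tilde\sigma(y)\quad(y\in\rz^3).
\end{equation}
Indeed, each unit cube in $K/(2R)\le|x|\le2RK$ contains $O(\Theta)$
particles, and $\sum_j\one_j\lesssim K^3\Theta$. For $x\in\Omega$ and $y$
outside this shell,
$\kappa_s(x-y)\lesssim K^{-3}\langle y/K\rangle^{-4}+1/N$. Also, by
\eqref{mom} and \eqref{form},
\begin{equation}\label{kin}
  \sum_l\tilde\sigma(x_l)\lesssim K^3\Theta,\qquad
  \sum_l\int\tilde\sigma(x_l)|\nabla_l\psi|^2\lesssim K^3.
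\end{equation}

\begin{lemma}\label{l:Y}
  Let $Y_j^\zeta:=\sum_{l\ne j}|w_<(x_j-x_l+\zeta)|$. For normalized
  $\varphi\in\cL$ and $\zeta\in\rz^3$ we have
  $\sum_j\|\one_jY_j^\zeta\varphi\|^2\lesssim\langle\zeta\rangle^8K^3$.
\end{lemma}
\begin{proof}
  If $x_j$ lies in the unit cube $q$ centered at $y$, then
  $$(Y_j^\zeta)^2\lesssim\langle\zeta\rangle^8
  \sum_{l\ne j}\langle x_l-y\rangle^{-4}
  \sum_{l\ne j}\langle x_l-y\rangle^{-4}|x_j-x_l+\zeta|^{-2}.$$
  Hardy's inequality on $q$ in the variable $x_j$ bounds the contribution
  of $q$ by a constant times
  $\langle\zeta\rangle^8\sum_j\int_{x_j\in q}
  n_y^2(|\nabla_j\varphi|^2+|\varphi|^2)$. This is
  $O(\langle\zeta\rangle^8)$ by \eqref{mom}, and $O(K^3)$ cubes meet
  $\Omega$.
\end{proof}

\subsection{Double commutators}
Write $X=(x_1,\dots,x_N)$. For $|\xi|\le R$ let $\tau_j$ be the
substitution $x_j\mapsto x_j+\xi$. A \emph{hopping operator of range}
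$s\in[1,K]$ is an operator
$$B=\sum_jb_j\tau_j,\qquad
b_j(X)=f_K(x_j)\Big(\theta+\sum_{l\ne j}v(x_j-x_l)\Big),$$
with admissible $f$, a constant $|\theta|\le1$, and
$|\nabla^kv|\lesssim_ks^{-k}\kappa_s$ for all $k\ge0$. It preserves
antisymmetry and $H^2$. The operators $B^*$ and $K[P_\alpha,B]$ are of the
same kind; in the commutator only $f_K$ is differentiated. By \eqref{op},
for $a\in\cS_1$ the operator $A(a)$ is a superposition, with bounded total
weight, of hopping operators of range $K$ with $v=0$.

\begin{lemma}\label{l:dc}
  If $B$ and $B'$ are hopping operators of range $s$, then
  $$|(\psi,[B',[H^0,B]]\psi)|\preceq\frac{K^3}{s^2},\qquad
  |(\psi,[B',[H_M-H^0,B]]\psi)|\preceq\eta^{1/2}\frac{K^3}{s^2}.$$
  In particular $\|L^{1/2}B\psi\|^2\preceq K^3/s^2$.
\end{lemma}
\begin{proof}
  The last claim follows from the others, since
  $(\psi,[B^*,[H_M,B]]\psi)=\|L^{1/2}B\psi\|^2+\|L^{1/2}B^*\psi\|^2$.

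  Quantities belonging to $B'$ carry a prime. For a function $d$ let
  $\delta_jd:=d\circ\tau_j-d$ and
  $\beta_{ij}(d):=b_i'\delta_i'd-d\,\delta_jb_i'$. Then
  $[b_i'\tau_i',d\tau_j]=\beta_{ij}(d)\tau_i'\tau_j$. For
  $T:=\sum_lp_l^2/2$ and a multiplication operator $U$ this gives
  \begin{align}
    [B',[U,B]]&=-\sum_{i,j}\beta_{ij}(b_j\delta_jU)\,\tau_i'\tau_j,
    \label{dcU}\\
    [B',[T,B]]&=\sum_{i,j,l}\Big(\nabla_lb_j\cdot(\nabla_lb_i')\circ\tau_j
    -\tfrac12\beta_{ij}(\Delta_lb_j)
    -\beta_{ij}(\nabla_lb_j)\cdot\nabla_l\Big)\tau_i'\tau_j.\label{dcT}
  \end{align}
  Put $a_{jl}:=\one_j(\Theta\delta_{jl}+\kappa_s(x_j-x_l))$, with
  Kronecker's $\delta_{jl}$. By \eqref{rows},
  $\sum_la_{jl}\lesssim\Theta\one_j$ and
  $\sum_ja_{jl}\lesssim\Theta\tilde\sigma(x_l)$. Each summand of $b_j$
  depends on at most two particles. Therefore
  $$|b_j|\lesssim\Theta\one_j,\quad|\nabla_lb_j|\lesssim\frac{a_{jl}}s,\quad
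  \sum_i|\nabla_i\nabla_lb_j|\lesssim\frac{a_{jl}}{s^2},\quad
  \sum_{i,l}|\nabla_i\Delta_lb_j|\lesssim\frac{\Theta\one_j}{s^3},$$
  and likewise for $b_j'$.

  These bounds come from termwise majorants built from $\one_j$,
  $\kappa_s$, and $\Theta$. The majorants remain valid if the left sides
  are evaluated after a bounded number of particles has been moved by a
  bounded distance. This has two consequences. Differences can be
  estimated by derivatives. Moreover, by the Schwarz inequality and a
  change of variables, $|(\psi,d\,\tau_i'\tau_j\psi)|$ is bounded by the
  expectation of the majorant of $d$. We use both facts below.

  \emph{Kinetic energy.} The majorants of the first two terms in
  \eqref{dcT} sum to $O(\Theta^3K^3/s^2)$. For the third term,
  $\sum_{i,j}|\beta_{ij}(\nabla_lb_j)|\lesssim
  \Theta^2\tilde\sigma(x_l)/s^2$. So its expectation is at most a constant
  times
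  $$s^{-2}\sum_l\int\tilde\sigma(x_l)
  (\Theta^4|\psi|^2+|\nabla_l\psi|^2).$$
  By \eqref{theta} and \eqref{kin} all three terms are $\preceq K^3/s^2$.

  \emph{Potentials.} The product rule for differences gives
  \begin{equation}\label{pot}
    \sum_i|\beta_{ij}(b_j\delta_jU)|\lesssim\Theta^2\one_j
    \Big(s^{-1}|\delta_jU|+\sum_i|\delta_i'\delta_jU|\Big),
  \end{equation}
  where the differences of $U$ are understood as their majorants. For the
  attraction the bracket is $O(1/(sK))=O(s^{-2})$. This completes the
  proof of the first claim. For $U=g\sum_{i<j}(|\cdot|^{-1}-w_<)(x_i-x_j)$,
  \eqref{ws} and \eqref{rows} bound the bracket by
  $$C\eta^{1/2}\Theta\big((sK)^{-1}+K^{-2}\log K\big).$$
  For $U=g\sum_{i<j}w_<(x_i-x_j)$ we ignore all cancellations. Before and
  after the change of variables, the bracket is then bounded by
  $Cg\sum_\zeta Y_j^\zeta$, where $\zeta$ runs over a bounded number of
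  bounded vectors. By Lemma \ref{l:Y} and the Schwarz inequality, this
  contribution is $\preceq gK^3\le\eta K$. Since $K\le K^3/s^2$, the
  interaction obeys the second claim.

  \emph{Recoil.} With $B_\alpha:=[P_\alpha,B]$ and
  $B_\alpha':=[P_\alpha,B']$,
  $$[B',[P^2,B]]=\sum_\alpha\big(\{P_\alpha,[B',B_\alpha]\}
  -\{B_\alpha',B_\alpha\}\big).$$
  The bounds on the coefficients give $\|B_\alpha\psi\|\preceq K^2$ and
  $\|[B',B_\alpha]\psi\|\preceq K^2/s$. The same holds for the primed and
  the adjoint operators. Also $\|P\psi\|^2\le2M\cR\lesssim M/K$. After
  division by $2M$ the expectation is thus
  $\preceq K^{3/2}M^{-1/2}/s+K^4/M\lesssim\eta^{1/2}K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:dyn}]
  Let $h^0:=p^2/2-K/|x|$. Taylor's formula in \eqref{op} gives
  \begin{equation}\label{weyl}
    \ri K[h^0,\Op(a)]=\Op(Da+K^{-2}r_K),\qquad a\in\cS,
  \end{equation}
  where the $\hat r_K$ are bounded in $C_c^\infty$. If $a$ depends on $x$
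  only, \eqref{weyl} holds with $r_K=0$.

  (i) By polarization we may take $b=a$. Then
  $(u(a),\tL u(a))=(2K)^{-1}(\psi,[A(a),[H_M,A(a)]]\psi)$. By Lemma
  \ref{l:dc} with $s=K$, we may replace $H_M$ by $H^0$. A second Taylor
  expansion gives
  $$K^2[\Op(a),[h^0,\Op(a)]]=\Op(c)+O(1/K),\qquad
  c:=\nabla_pDa\cdot\nabla_xa-\nabla_xDa\cdot\nabla_pa\in\cS_1.$$
  The error is in norm and is localized in a ball of radius $O(K)$. By
  Lemmas \ref{l:mom} and \ref{l:sea}(b), the limit is
  $(2\pi)^{-3}\int_{\gh<0}c$. An integration by parts shows that this is
  $\frac12\|Da\|_\Sigma^2$.

  (ii) Write $A=A(a)$, and let $G_s$ and $G_<$ be the commutators of
  $g\sum_{i<j}w_s(x_i-x_j)$ and $g\sum_{i<j}w_<(x_i-x_j)$ with $A$. By
  \eqref{weyl},
  $$\ri\tL u(a)-u(Da)=K^{-2}u(r_K)+\ri\sum_sG_s\psi+\ri G_<\psi
  +\frac\ri{2M}[P^2,A]\psi .$$
  Lemma \ref{l:dc} gives $\|\tL^{1/2}u(r_K)\|\preceq1$. For the remaining
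  terms it suffices to treat $A=\sum_jf_K(x_j)\tau_j$ with admissible $f$.
  Then
  $$G_s=\sum_jf_K(x_j)\,g\sum_{l\ne j}
  \big(w_s(x_j-x_l)-w_s(x_j+\xi-x_l)\big)\tau_j .$$
  By \eqref{ws}, this is $\eta^{1/2}sK^{-2}$ times a hopping operator of
  range $s$. Hence
  $$\|\tL^{1/2}G_s\psi\|^2\preceq K\cdot\eta s^2K^{-4}\cdot K^3s^{-2}=\eta .$$
  There are $O(\log K)$ scales, so $\|\tL^{1/2}\sum_sG_s\psi\|\to0$.

  We test the last two terms with a normalized $\varphi$ in the range of
  $\one(\tL\le\Lambda)$, which is contained in $\cL$ for large $K$. By
  \eqref{form} and \eqref{eta},
  $\|P\varphi\|^2+\|P\psi\|^2\lesssim_\Lambda M/K$. By \eqref{theta},
  $\|[P_\alpha,A]\psi\|+\|[P_\alpha,A]^*\varphi\|\preceq K^2$. Thus
  $$M^{-1}|(\varphi,[P^2,A]\psi)|\preceq(K^3/M)^{1/2}\le\eta^{1/2}.$$

  Finally, let $V_j^\zeta:=g\sum_{l\ne j}w_<(x_j-x_l+\zeta)$. Choose an
  admissible $\tilde f$ with $\tilde f_K(x+\xi)=1$ on the support of
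  $f_K$. Then $(\varphi,G_<\psi)$ is the difference of the sums
  $$\sum_j\big(\bar f_K(x_j)\varphi,\,
  V_j^\zeta\tau_j\tilde f_K(x_j)\psi\big),\qquad\zeta=0,\xi .$$
  The Fourier support of $w_<$ implies
  $\vartheta(p_j)V_j^\zeta\vartheta(p_j)=0$, i.e.,
  $V_j^\zeta=Q_jV_j^\zeta+\vartheta(p_j)V_j^\zeta Q_j$. We apply the
  Schwarz inequality to both terms. The factor containing $Q_j$ is
  $O(K^{1/2})$ by Lemma \ref{l:sea}(a). The other factor is $O(gK^{3/2})$
  by Lemma \ref{l:Y}, because $\vartheta(p_j)$ is an average of
  translations with a Schwartz weight. Hence
  $|(\varphi,G_<\psi)|\lesssim gK^2\le\eta$.
\end{proof}

\section{Proof of Kramers' law and of the recoil asymptotics}
\begin{proof}[Proof of Theorem \ref{t:kramers}]
  Define $K$ by $\omega=Z^2/K^3$ and use $K$-units. We are then in the
  setting of Section \ref{s:int}. It suffices to show for real
  $G\in C_c^\infty((0,\infty))$ that
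  \begin{equation}\label{goal}
    \sum_\alpha\|G(\tL)K^{-1}P_\alpha\psi\|^2\to
    \frac4{\sqrt3\,\pi}\int_0^\infty G(\lambda)^2\frac{\rd\lambda}\lambda .
  \end{equation}

  \emph{Localization.} Fix a small $\epsilon>0$ and put
  $K_\pm:=\epsilon^{\mp1/2}K$ and
  \begin{equation}\label{feps}
    f=f_{\alpha,\epsilon}(x):=x_\alpha\big(\chi(\epsilon x)
    -\chi(x/\epsilon)\big).
  \end{equation}
  Then $1\le K_\pm^3\le m$ eventually, and
  $(F_\alpha^{K_+}-F_\alpha^{K_-})\psi=K^2u(f)$. By \eqref{s2} and
  \eqref{eta},
  \begin{equation}\label{mid}
    K^{-1}(J_\alpha^{K_+}-J_\alpha^{K_-})\psi=\ri\tL u(f)+r,\qquad
    \|(\tL+1)^{-1/2}r\|^2\lesssim_\epsilon\eta\to0 .
  \end{equation}
  By \eqref{inner} and \eqref{s3}, both
  $\|G(\tL)K^{-1}J_\alpha^{K_-}\psi\|^2$ and
  $\|G(\tL)K^{-1}\bar J_\alpha^{K_+}\psi\|^2$ are at most
  $C_G\epsilon^{3/2}+o(1)$. Therefore
  \begin{equation}\label{loc}
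    \limsup\big\|G(\tL)\big(K^{-1}P_\alpha\psi-\ri\tL u(f)\big)\big\|
    \le C_G\epsilon^{3/4}.
  \end{equation}
  Write $\tilde u(a):=\tL^{1/2}u(a)$. Since
  $J_\alpha^{K_+}-J_\alpha^{K_-}=\bar J_\alpha^{K_-}-\bar J_\alpha^{K_+}$,
  \eqref{mid} and \eqref{s3} also give
  \begin{equation}\label{tight}
    \limsup\|\one(\tL>\Lambda)\tilde u(f)\|\le C_\epsilon/\Lambda,
    \qquad\Lambda\ge1.
  \end{equation}

  \emph{Convergence of the spectral measure.} Fix $t\in\rz$ and
  $\epsilon'>0$, and let $c_0:=(1+tD)^{-1}f$. By Lemma \ref{l:kepler}(a)
  there is a real $c\in\cS$ with
  $\|D(c-c_0)\|_\Sigma+\|D^2(c-c_0)\|_\Sigma<\epsilon'$. Then
  $e:=c+tDc-f\in\cS_1$ obeys $\|De\|_\Sigma\le(1+|t|)\epsilon'$. By
  Proposition \ref{p:dyn}, for every $\Lambda$,
  $$\limsup\big\|\one(\tL\le\Lambda)\big((1+\ri t\tL)\tilde u(c)
  -\tilde u(f)\big)\big\|\le\lim\|\tilde u(e)\|\le(1+|t|)\epsilon' .$$
  We apply the contraction $(1+\ri t\tL)^{-1}$ and take the scalar product
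  with $\tilde u(f)$. By \eqref{tight} the cutoff can be removed. Hence
  $\re(\tilde u(f),(1+\ri t\tL)^{-1}\tilde u(f))$ differs from
  $\re(\tilde u(f),\tilde u(c))$ by $O(\epsilon')+o(1)$. The latter tends
  to $\frac12(Df,Dc)_\Sigma$. Letting $\epsilon'\to0$ we find
  $$\big(\tilde u(f),(1+t^2\tL^2)^{-1}\tilde u(f)\big)\to
  \tfrac12\big(Df,(1+t^2|D|^2)^{-1}Df\big)_\Sigma,\qquad t\in\rz .$$
  These Stieltjes transforms determine finite measures on $[0,\infty)$. So
  the spectral measure of $\tL$ in $\tilde u(f)$ converges weakly to one
  half of the spectral measure of $|D|$ in $Df$. In particular
  $$\|G(\tL)\tL u(f)\|^2\to
  \tfrac12\big\||D|^{1/2}G(|D|)Df\big\|_\Sigma^2 .$$
  Now \eqref{goal} follows from \eqref{loc} and Lemma \ref{l:kepler}(b) as
  $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mom}]
  Fix $\delta,\epsilon>0$. Theorem \ref{t:kramers} holds along every
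  sequence and the limit measure has no atoms. Hence there is a $j_0$ such
  that
  $$\Big|Z^{-2}\nu\big((2^{-j}Z^2,2^{1-j}Z^2]\big)
  -\frac{4\log2}{\sqrt3\,\pi}\Big|<\epsilon
  \qquad\text{whenever }2^{j_0}\le2^j\le m^{1-\delta}.$$
  By Proposition \ref{p:upper}, the rest of $[0,\infty)$ has $\nu$-measure
  at most $CZ^2(j_0+\delta\log m+\sqrt{\log m})$. We sum over $j$, divide
  by $Z^2\log m$, let $m\to\infty$, and then let $\delta,\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:recoil} and Corollary \ref{c}]
  The upper bound is part of Proposition \ref{p:upper}. For the
  asymptotics, insert Theorem \ref{t:mom} into \eqref{fh} and use
  $$\log m\le\log\min\{M/t,N\}\le\log m+\log(1/t).$$
  The upper bound gives the first statement of the corollary and the
  sufficiency of both conditions. Suppose that, along a subsequence, $M$
  is bounded by a large constant or by a constant times $Z^{1/3}\log Z$.
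  Since $\cR$ is nonincreasing in $M$, the asymptotics give
  $\cR\gtrsim Z^2$ and $\cR\gtrsim Z^{5/3}$, respectively. So both
  conditions are necessary.
\end{proof}

\appendix
\section{Parabolic orbits}
Let $\Sigma'$ be the part of $\{\gh=0\}$ on which $\ell:=|x\times p|>0$.
It has full measure, and the Kepler flow on it is complete and preserves
$\rd\Sigma$. We identify $D$ with the skew-adjoint generator of this flow.
The computation in (b) below is Kramers' \cite{K}; see also
\cite[\S70]{LL}.

\begin{lemma}\label{l:kepler}
  (a) The restrictions of the symbols in $\cS$ are dense in the domain of
  $D^2$ with respect to the graph norm.

  (b) For real $G\in C_c^\infty((0,\infty))$ and $f_{\alpha,\epsilon}$ as
  in \eqref{feps},
  $$\lim_{\epsilon\to0}\frac12\sum_\alpha
  \big\||D|^{1/2}G(|D|)Df_{\alpha,\epsilon}\big\|_\Sigma^2
  =\frac4{\sqrt3\,\pi}\int_0^\infty G(\lambda)^2\frac{\rd\lambda}\lambda.$$
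\end{lemma}
\begin{proof}
  (a) The space $\mathcal C:=C_c^\infty(\Sigma')$ is dense and invariant
  under the flow, hence a core for $D$. The same then holds for
  $(1+D)\mathcal C$. So $(1-D^2)\mathcal C$ is dense, and $\mathcal C$ is
  a core for $D^2$. Extend an element of $\mathcal C$ to a test function
  on $(\rz^3\setminus\{0\})\times\rz^3$ and cut off its Fourier transform
  in $p$. This approximates it in $C^2$ by elements of $\cS$ whose
  $x$-supports lie in a fixed compact set.

  (b) The projection of $\rd\Sigma$ to $x$ is a multiple of
  $|x|^{-1/2}\rd x$. For $\epsilon'<\epsilon$ write
  $f_{\alpha,\epsilon'}-f_{\alpha,\epsilon}=f_{\rm in}+f_{\rm out}$, with
  supports in $|x|\le2\epsilon$ and $|x|\ge1/\epsilon$. On $\Sigma'$ we
  have $|Df_{\rm in}|\lesssim|x|^{-1/2}$ and
  $|D^2f_{\rm out}|\lesssim|x|^{-2}$. Hence
  $\|Df_{\rm in}\|_\Sigma^2+\|D^2f_{\rm out}\|_\Sigma^2
  \lesssim\epsilon^{3/2}$, and $|D|^{1/2}G(|D|)Df_{\alpha,\epsilon}$
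  converges in $L^2(\rd\Sigma)$. On each orbit $Df_{\alpha,\epsilon}$ tends
  to $p_\alpha(t)$ pointwise and boundedly. So on each orbit the limit has
  Fourier transform $|\lambda|^{1/2}G(|\lambda|)\hat p_\alpha(\lambda)$,
  where $\hat p(\lambda)=\int e^{\ri\lambda t}p(t)\rd t$.

  After integration over rotations, $\rd x\,\rd p$ becomes
  $8\pi^2\ell\,\rd\ell\,\rd r\,\rd p_r$. Thus $\rd\Sigma$ becomes
  $\frac2\pi\ell\,\rd\ell\,\rd t$. By Plancherel's theorem the limit in (b)
  equals
  \begin{equation}\label{planch}
    \frac1{\pi^2}\int_0^\infty\lambda G(\lambda)^2
    \int_0^\infty|\hat p(\lambda)|^2\ell\,\rd\ell\,\rd\lambda .
  \end{equation}
  In its plane, the orbit is $x=(\frac12(\ell^2-s^2),\ell s)$ with
  $t=\frac12\ell^2s+\frac16s^3$, so that $p\,\rd t=(-s,\ell)\rd s$. With
  $z:=\ell^2(\lambda/2)^{2/3}$, Airy's integral gives
  $$|\hat p(\lambda)|^2=4\pi^2(2/\lambda)^{4/3}
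  \big(\Ai'(z)^2+z\Ai(z)^2\big),\qquad
  \ell\,\rd\ell=\tfrac12(2/\lambda)^{2/3}\rd z .$$
  The bracket is $(\Ai\Ai')'(z)$, and $-\Ai(0)\Ai'(0)=1/(2\sqrt3\pi)$.
  Hence the inner integral in \eqref{planch} is $4\pi/(\sqrt3\lambda^2)$.
\end{proof}

\section{Auxiliary tools}
We use the Lieb-Thirring inequality
$\int\rho_\gamma^{5/3}\le C\tr p^2\gamma$ for $0\le\gamma\le1$ \cite{LT}
also in the following weighted form.

\begin{lemma}\label{l:lt}
  Let $\sigma>0$ with $|\nabla\sigma|\le4\sigma$, and let
  $0\le\gamma\le1$ with $\int\sigma\rho_\gamma<\infty$. Then for
  $\lambda,K>0$
  $$\int\sigma\Big(\lambda+\frac K{|x|}\Big)\rho_\gamma\le
  \frac1{16}\tr(p\cdot\sigma p\,\gamma)
  +C_\lambda\int\sigma\Big(1+\frac K{|x|}\Big)^{5/2}.$$
\end{lemma}
\begin{proof}
  Let $\sum_{y\in\mathbb Z^3}\phi_y^2=1$ be a smooth partition of unity by
  translates of one test function. Apply the Lieb-Thirring inequality to
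  $\phi_y\gamma\phi_y$, multiply by $\sigma(y)$, and sum. This gives
  $\int\sigma\rho_\gamma^{5/3}\lesssim\tr(p\cdot\sigma p\,\gamma)
  +\int\sigma\rho_\gamma$. Now apply Young's inequality to
  $(\lambda+1+K/|x|)\rho_\gamma$ and absorb the term
  $\int\sigma\rho_\gamma$ on the left.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B} V. Bach, Error bound for the Hartree-Fock energy of atoms and
  molecules, Comm. Math. Phys. 147 (1992).
\bibitem{BWF} J. A. Ball, J. A. Wheeler, E. L. Firemen, Photoabsorption and
  charge oscillation of the Thomas-Fermi atom, Rev. Mod. Phys. 45 (1973).
\bibitem{BS} H. A. Bethe, E. E. Salpeter, \emph{Quantum Mechanics of One-
  and Two-Electron Atoms}, Springer, 1957.
\bibitem{BLM} O. Bohigas, A. M. Lane, J. Martorell, Sum rules for nuclear
  collective excitations, Phys. Rep. 51 (1979).
\bibitem{FS} C. Fefferman, L. Seco, On the Dirac and Schwinger corrections
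  to the ground-state energy of an atom, Adv. Math. 107 (1994).
\bibitem{FMS} R. L. Frank, K. Merz, H. Siedentop, The Scott conjecture for
  large Coulomb systems: a review, arXiv:2204.10081.
\bibitem{GS} G. M. Graf, J. P. Solovej, A correlation estimate with
  applications to quantum systems with Coulomb interactions, Rev. Math.
  Phys. 6 (1994).
\bibitem{HO} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, ``Schr\"odinger
  inequalities'' and asymptotic behavior of the electron density of atoms
  and molecules, Phys. Rev. A 16 (1977).
\bibitem{HE} D. S. Hughes, C. Eckart, The effect of the motion of the
  nucleus on the spectra of Li I and Li II, Phys. Rev. 36 (1930).
\bibitem{H} W. Hughes, An atomic energy lower bound that agrees with
  Scott's correction, Adv. Math. 79 (1990).
\bibitem{ILS} A. Iantchenko, E. H. Lieb, H. Siedentop, Proof of a
  conjecture about atomic and molecular cores related to Scott's
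  correction, J. Reine Angew. Math. 472 (1996).
\bibitem{K} H. A. Kramers, On the theory of X-ray absorption and of the
  continuous X-ray spectrum, Phil. Mag. 46 (1923).
\bibitem{LL} L. D. Landau, E. M. Lifshitz, \emph{The Classical Theory of
  Fields}, 4th ed., Pergamon, 1975.
\bibitem{L} E. H. Lieb, Variational principle for many-fermion systems,
  Phys. Rev. Lett. 46 (1981).
\bibitem{LO} E. H. Lieb, S. Oxford, Improved lower bound on the indirect
  Coulomb energy, Int. J. Quantum Chem. 19 (1981).
\bibitem{LS} E. H. Lieb, B. Simon, The Thomas-Fermi theory of atoms,
  molecules and solids, Adv. Math. 23 (1977).
\bibitem{LT} E. H. Lieb, W. Thirring, Bound for the kinetic energy of
  fermions which proves the stability of matter, Phys. Rev. Lett. 35 (1975).
\bibitem{P} R. D. Puff, Application of sum rules to the low-temperature
  interacting boson system, Phys. Rev. 137 (1965).
\bibitem{Si} H. Siedentop, An upper bound for the atomic ground state
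  density at the nucleus, Lett. Math. Phys. 31 (1994).
\bibitem{SW} H. Siedentop, R. Weikard, On the leading energy correction for
  the statistical model of the atom: interacting case, Comm. Math. Phys.
  112 (1987).
\bibitem{So} J. P. Solovej, Proof of the ionization conjecture in a reduced
  Hartree-Fock model, Invent. Math. 104 (1991).
\bibitem{Zh} G. M. Zhislin, A study of the spectrum of the Schr\"odinger
  operator for a system of several particles, Trudy Moskov. Mat. Ob\v s\v c.
  9 (1960).
\end{thebibliography}
\end{document}
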